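\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,tikz-cd,hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}
\setlist[enumerate,2]{label={\upshape(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conv}{Conventions and notation}
\newtheorem*{org}{Organization}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
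\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\TTT}{\mathsf{T}}
\newcommand{\FFF}{\mathsf{F}}
\newcommand{\WR}{\mathsf{W}_{\mathrm R}}
\newcommand{\wcl}[1]{\langle #1\rangle_{\mathsf{wide}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\ccok}{\mathsf{cok}}
\DeclareMathOperator{\kker}{\mathsf{ker}}
\DeclareMathOperator{\ice}{\mathsf{ice}}
\DeclareMathOperator{\fice}{\mathsf{f-ice}}
\DeclareMathOperator{\dfice}{\mathsf{df-ice}}
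\DeclareMathOperator{\ftors}{\mathsf{f-tors}}
\DeclareMathOperator{\etilt}{\mathsf{e-tilt}}
\DeclareMathOperator{\wttilt}{\mathsf{w}\tau\mathsf{-tilt}}
\DeclareMathOperator{\sttilt}{\mathsf{s}\tau\mathsf{-tilt}}
\DeclareMathOperator{\trigid}{\tau\mathsf{-rigid}}
\DeclareMathOperator{\dense}{\mathsf{dense}}
\DeclareMathOperator{\Hasse}{\mathsf{Hasse}}
\numberwithin{equation}{section}

\begin{document}
\title[ICE-closed subcategories and epi-tilting modules]{ICE-closed subcategories and tilting modules\\ over ring epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the finiteness assumptions from two theorems of Enomoto and Sakai on ICE-closed (= Image-Cokernel-Extension-closed) subcategories.
First, we show that an ICE-closed subcategory of an arbitrary abelian category is a torsion class in a wide subcategory.
Second, over an artin algebra, we classify all functorially finite ICE-closed subcategories, and not only the doubly functorially finite ones. They correspond to epi-tilting modules, which are defined by three homological conditions and which properly generalize wide $\tau$-tilting modules.
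We then determine the Hasse arrows starting at an epi-tilting module $M$, and prove that their number is finite and at least $|M|$.
Over a $\tau$-tilting finite algebra, equality holds for all $M$ if and only if there are as many wide $\tau$-tilting modules as $\tau$-rigid modules. This answers a question of Enomoto and Sakai for these algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

\subsection{Background}
Let $\Lambda$ be an artin algebra. Functorially finite torsion classes in $\md\Lambda$ are classified by support $\tau$-tilting modules \cite{AIR}, and functorially finite wide subcategories are described by ring epimorphisms \cite{GP,GL,MS}. Both kinds of subcategories are closed under images, cokernels and extensions. Enomoto \cite{E1} called a subcategory with these three properties \emph{ICE-closed}. The basic results on this class are due to Enomoto and Sakai \cite{ES}.
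\begin{itemize}
\item In an abelian \emph{length} category, the ICE-closed subcategories are the torsion classes in wide subcategories \cite[Corollary 3.5]{ES}.
\item Wide $\tau$-tilting modules classify the \emph{doubly functorially finite} ICE-closed subcategories of $\md\Lambda$, that is, the functorially finite torsion classes in functorially finite wide subcategories \cite[Theorem 4.13]{ES}.
\item If $\Lambda$ is \emph{hereditary}, then exactly $|M|$ Hasse arrows start at a wide $\tau$-tilting module $M$, where $|M|$ is the number of its non-isomorphic indecomposable summands \cite[Corollary 5.17]{ES}.
\end{itemize}
The definition of a wide $\tau$-tilting module refers to an auxiliary wide subcategory, and the introduction of \cite{ES} raises the problem of a homological characterization. The same paper asks which algebras have the third property, and how the Hasse arrows can be interpreted in general \cite[Questions 6.5, 6.7]{ES}.

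Several related results have appeared since. Enomoto \cite{E2} recovered the poset of ICE-closed subcategories from the lattice of torsion classes. Kobayashi and Saito \cite{KS}, building on \cite{E3}, showed that the ICE-closed subcategories of any abelian category are the Serre subcategories of torsion classes; in this description the ambient category is exact but need not be abelian. Sakai \cite{Sak} related sequences of ICE-closed subcategories to $t$-structures, and Hanson \cite{Han} classified the contravariantly finite sequences of finite length, whose terms are doubly functorially finite. Gao, Liu and Liu \cite{GLL} classified the image-extension-closed subcategories which they call left-and-right finite. The closest precedent for our method is a theorem of Chen, Li, Zhang and Zhao \cite{CLZZ}, which describes support $\tau$-tilting modules as tilting modules over factor algebras subject to the vanishing of a tensor product. To our knowledge, the three hypotheses emphasized above have not been removed, and the questions of \cite{ES} have remained open.

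\subsection{Main results}
Our first result removes the length hypothesis. As in \cite{ES,KS}, a torsion class is a subcategory closed under quotients and extensions.

\begin{theoremi}[= Theorem \ref{thm:abelian}]\label{thm:A}
A subcategory $\CC$ of an arbitrary abelian category is ICE-closed if and only if it is a torsion class in a wide subcategory. One can take the wide subcategory to be the extension closure of the kernels of morphisms in $\CC$.
\end{theoremi}

The proof in \cite{ES} passes through intervals of torsion classes and uses torsion pairs, which a general abelian category does not supply. We replace it with an induction on filtrations.

Next we turn to an artin algebra $\Lambda$. For $M\in\md\Lambda$, put $B=\End_\Lambda(M)$ and $R_M=\End_B(M)^{\mathrm{op}}$. Then $M$ is a right $R_M$-module, and there is a canonical homomorphism $\lambda_M\colon\Lambda\to R_M$. We call $M$ \emph{epi-tilting} if
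\[
M \text{ is a tilting $R_M$-module},\qquad M\otimes_\Lambda R_M\xrightarrow{\ \sim\ }M,\qquad \Tor_1^\Lambda(M,R_M)=0.
\]
These conditions involve no choice of a subcategory, and they force $\lambda_M$ to be a ring epimorphism. We write $\ccok M$ for the category of cokernels of morphisms in $\add M$, and $P(\CC)$ for the basic $\Ext$-progenerator of $\CC$.

\begin{theoremi}[= Theorem \ref{thm:bij}, Proposition \ref{prop:compare}]\label{thm:B}
Let $\Lambda$ be an artin algebra. An ICE-closed subcategory of $\md\Lambda$ is covariantly finite if and only if it is functorially finite, if and only if it has an $\Ext$-progenerator. The maps $\ccok$ and $P(-)$ are mutually inverse bijections between the following sets.
\begin{enumerate}
\item The set $\etilt\Lambda$ of isomorphism classes of basic epi-tilting $\Lambda$-modules.
\item The set $\fice\Lambda$ of all functorially finite ICE-closed subcategories of $\md\Lambda$.
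\end{enumerate}
Moreover, a module $M$ is wide $\tau$-tilting if and only if it is epi-tilting and $\lambda_M$ factors as $\Lambda\to\Gamma\twoheadrightarrow R_M$, where $\Lambda\to\Gamma$ is a ring epimorphism of artin algebras with $\Tor_1^\Lambda(\Gamma,\Gamma)=0$.
\end{theoremi}

Thus the bijections of \cite{AIR} and \cite{ES} are the first two columns of the following diagram.
\[
\begin{tikzcd}
\sttilt\Lambda \rar[hook]\dar["\Fac"',"\wr"] & \wttilt\Lambda \rar[hook]\dar["\ccok"',"\wr"] & \etilt\Lambda\dar["\ccok"',"\wr"]\\
\ftors\Lambda\rar[hook] & \dfice\Lambda\rar[hook] & \fice\Lambda
\end{tikzcd}
\]
Unlike the second column, the third is closed under following arrows in the Hasse quiver of the poset $\ice\Lambda$ of all ICE-closed subcategories. Our next result describes these arrows over any artin algebra. Here $\TTT(\CC)$ is the smallest torsion class containing $\CC$.

\begin{theoremi}[= Theorems \ref{thm:arrows}, \ref{thm:bound}]\label{thm:C}
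Let $M\in\etilt\Lambda$ and $\CC=\ccok M$. The arrows of $\Hasse(\ice\Lambda)$ starting at $\CC$ end at the following subcategories.
\begin{enumerate}
\item $\CC\cap\Fac(M/X)$, for each indecomposable summand $X$ of $M$ with $X\notin\Fac(M/X)$.
\item The maximal ones among the proper Serre subcategories $\DD$ of $\CC$ with $\TTT(\DD)=\TTT(\CC)$.
\end{enumerate}
All of them are functorially finite. Their number is finite and is at least $|M|$.
\end{theoremi}

The lower bound is proved with a polyhedral cone $\Sigma(M)$, see Definition \ref{def:cone}. If $\Lambda$ is $\tau$-tilting finite, then $\etilt\Lambda=\wttilt\Lambda$, and this cone determines the arrows of the second kind. Let $\trigid\Lambda$ be the set of isomorphism classes of basic $\tau$-rigid modules.

\begin{theoremi}[= Theorem \ref{thm:faces}, Corollary \ref{cor:count}]\label{thm:D}
Let $\Lambda$ be $\tau$-tilting finite. Then the arrows in Theorem \ref{thm:C} {\upshape(2)} correspond bijectively to the facets of $\Sigma(M)$. We have $\#\wttilt\Lambda\geq\#\trigid\Lambda$, and the following conditions are equivalent.
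\begin{enumerate}
\item Exactly $|M|$ arrows of $\Hasse(\wttilt\Lambda)$ start at $M$, for every $M\in\wttilt\Lambda$.
\item The cone $\Sigma(M)$ is simplicial for every $M\in\sttilt\Lambda$.
\item $\#\wttilt\Lambda=\#\trigid\Lambda$.
\end{enumerate}
\end{theoremi}

\begin{example}
Let $\Lambda$ be given by the quiver $0\to1\rightrightarrows2$, with one of the two paths of length two set to zero. Let $P$ be the projective cover of the simple module $E$ at the vertex $0$. Then $P\oplus E$ is epi-tilting but not wide $\tau$-tilting, so Theorem \ref{thm:B} is a proper extension of the bijection in \cite{ES}. Three arrows start at the $\tau$-tilting module $P\oplus(P/\soc P)\oplus E$ in $\Hasse(\etilt\Lambda)$, but only two in $\Hasse(\wttilt\Lambda)$. Hence the lower bound in Theorem \ref{thm:C} needs the larger class of modules (Example \ref{ex:gentle}).

The conditions of Theorem \ref{thm:D} hold for every $\tau$-tilting finite algebra with at most three simple modules, which accounts for the two non-hereditary examples in \cite{ES}. They fail for the commutative square (Example \ref{ex:square}).
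\end{example}

\begin{org}
Section \ref{sec:2} lists the known results that we use. Theorem \ref{thm:A} is proved in Section \ref{sec:3}, and Theorem \ref{thm:B} in Section \ref{sec:4}. Section \ref{sec:5} treats Hasse quivers and contains the proofs of Theorems \ref{thm:C} and \ref{thm:D}. Section \ref{sec:6} gives examples and two remaining questions.
\end{org}

\begin{conv}
Subcategories are full, closed under isomorphisms, and contain $0$. Artin algebras and their homomorphisms are taken over a fixed commutative artinian ring $k$, with Matlis duality $D$; the zero algebra is allowed. The letter $\Lambda$ always stands for an artin algebra, and $\md\Lambda$ for its category of finitely generated right modules. The Hasse quiver of a poset has an arrow $p\to q$ when $p$ covers $q$. We order $\etilt\Lambda$ and $\wttilt\Lambda$ by inclusion of the categories $\ccok M$.
\end{conv}

\section{Preliminaries on subcategories and tilting modules}\label{sec:2}

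We first fix the terminology for subcategories.

\begin{definition}
Let $\CC$ be an extension-closed subcategory of an abelian category $\cA$.
\begin{enumerate}
\item $\CC$ is a \emph{torsion class} if it is closed under quotients, and a \emph{torsion-free class} if it is closed under subobjects.
\item $\CC$ is \emph{wide} if it contains the kernel and the cokernel of each morphism in $\CC$.
\item $\CC$ is \emph{ICE-closed} if it contains the image and the cokernel of each morphism in $\CC$.
\item A subcategory $\DD\subseteq\CC$ is a \emph{Serre subcategory of $\CC$} if, for each short exact sequence $0\to X\to Y\to Z\to0$ with all terms in $\CC$, we have $Y\in\DD$ exactly when $X,Z\in\DD$.
\item $M\in\CC$ is an \emph{$\Ext$-progenerator} of $\CC$ if $\Ext^1_\cA(M,\CC)=0$ and each $X\in\CC$ admits a short exact sequence $0\to X'\to M'\to X\to0$ with $M'\in\add M$ and $X'\in\CC$.
\end{enumerate}
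\end{definition}

Suppose that $\CC$ is ICE-closed. A Serre subcategory $\DD$ of $\CC$ is again ICE-closed, because for $f\colon X\to Y$ in $\DD$ the sequence $0\to\im f\to Y\to\Coker f\to0$ lies in $\CC$. If $M$ is an $\Ext$-progenerator of $\CC$, then $\CC=\ccok M$, and $\add M$ is the category of $\Ext$-projective objects of $\CC$. In $\md\Lambda$, a basic $\Ext$-progenerator $P(\CC)$ is therefore unique up to isomorphism.

For a class $\CC$ of objects we use the following notation.
\begin{itemize}
\item $\Sub\CC$ and $\Fac\CC$ consist of the subobjects and the quotients of objects of $\add\CC$.
\item $\Filt\CC$ consists of the objects having a finite filtration with factors in $\CC$.
\item $\TTT(\CC)=\Filt(\Fac\CC)$ and $\FFF(\CC)=\Filt(\Sub\CC)$ are the torsion class and the torsion-free class generated by $\CC$, and $\wcl\CC$ is the wide subcategory generated by $\CC$.
\item $\kker\CC$ consists of the kernels of morphisms in $\CC$, and $\CC^\perp=\{X\mid\Hom(\CC,X)=0\}$.
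\end{itemize}

A module $M$ over an artin algebra $R$ is \emph{tilting} if it has projective dimension at most one, $\Ext^1_R(M,M)=0$, and there is an exact sequence $0\to R\to M^0\to M^1\to0$ with $M^0,M^1\in\add M$. We write $\Fac_R$ for $\Fac$ formed in $\md R$.

\begin{proposition}[{\cite{BB,HR,Sma}; see also \cite[Chapter VI]{ASS}}]\label{prop:tilt}
Let $R$ be an artin algebra.
\begin{enumerate}
\item If $N$ is a faithful $R$-module and $\Fac_RN$ is a torsion class, then $\Fac_RN=\Fac_RM$ for a basic tilting $R$-module $M$.
\end{enumerate}
Let $M$ be a tilting $R$-module and $B=\End_R(M)$.
\begin{enumerate}[resume]
\item $\Fac_RM$ is a functorially finite torsion class containing $DR$, with $\Ext$-progenerator $M$. The map $R\to\End_B(M)^{\mathrm{op}}$ is bijective, and $|M|=|R|$.
\item $\Tor_2^B(-,M)=0$, and $\YY=\{N\in\md B\mid\Tor_1^B(N,M)=0\}$ is a torsion-free class containing $B$. The functors $\Hom_R(M,-)$ and $-\otimes_BM$ are quasi-inverse equivalences between $\Fac_RM$ and $\YY$, and they preserve short exact sequences in these categories.
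\end{enumerate}
\end{proposition}

A homomorphism $\Lambda\to R$ of artin algebras is a \emph{ring epimorphism} if the multiplication $R\otimes_\Lambda R\to R$ is bijective, or equivalently, if the restriction $\md R\to\md\Lambda$ is fully faithful. We then regard $\md R$ as a subcategory of $\md\Lambda$. It is closed under kernels and cokernels, though not necessarily under extensions. It is functorially finite because the inclusion has both adjoints, and $X\otimes_\Lambda R\cong X$ for $X\in\md R$.

The following is all that we need about $\tau$-tilting and wide $\tau$-tilting modules.

\begin{proposition}\label{prop:known}
Let $\Lambda$ be an artin algebra.
\begin{enumerate}
\item \cite{AS,AIR} If $N$ is $\tau$-rigid, then $\Fac N$ is a torsion class in which $N$ is $\Ext$-projective. The support $\tau$-tilting modules are the $\Ext$-progenerators of functorially finite torsion classes. Such a module $M$ is $\tau$-rigid, and it is sincere if and only if $|M|=|\Lambda|$.
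\item \cite[Theorems 4.3, 4.13, Proposition 4.9]{ES} An ICE-closed subcategory $\CC$ is doubly functorially finite if and only if $\CC$ and $\wcl\CC$ are functorially finite. The wide $\tau$-tilting modules are the $\Ext$-progenerators of these subcategories.
\item \cite[Proposition 4.20]{ES} If $\Lambda$ is $\tau$-tilting finite, then $\ice\Lambda$ is finite and equals $\dfice\Lambda$.
\end{enumerate}
\end{proposition}

\section{ICE-closed subcategories of abelian categories}\label{sec:3}

In this section, $\cA$ is an arbitrary abelian category. For a torsion-free class $\FF$, put
\[
\WR(\FF)=\{X\in\FF\mid \Coker f\in\FF\text{ for all }f\colon X\to F\text{ with }F\in\FF\}.
\]
This construction and the next lemma are due to Ingalls and Thomas \cite[Proposition 2.12]{IT}, in the dual form. We recall the proof to make clear that no chain condition is used.

\begin{lemma}\label{lem:IT}
The subcategory $\WR(\FF)$ is wide.
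\end{lemma}
\begin{proof}
Put $\WW=\WR(\FF)$. Let $0\to X\to Y\to Z\to0$ be exact with $X,Z\in\WW$, and let $f\colon Y\to F$ with $F\in\FF$. Then $F/f(X)\in\FF$, so $\Coker f=\Coker(Z\to F/f(X))$ lies in $\FF$. Hence $Y\in\WW$.

Now let $f\colon X\to Y$ be a morphism in $\WW$. By definition, a quotient of an object of $\WW$ belongs to $\WW$ as soon as it belongs to $\FF$. Thus $\Coker f\in\WW$. Given $g\colon\Ker f\to F$ with $F\in\FF$, let $E$ be the pushout of $g$ and $\Ker f\to X$. It is an extension of $\im f$ by $F$, so $E\in\FF$, and $\Coker g\cong\Coker(X\to E)\in\FF$. Thus $\Ker f\in\WW$.
\end{proof}

The next lemma is the main step. Its assertion on images also follows from \cite[Theorem 2.7]{E3}; the assertion on cokernels is what produces a wide subcategory.

\begin{lemma}\label{lem:key}
Let $\CC$ be ICE-closed in $\cA$, and let $f\colon C\to F$ be a morphism with $C\in\CC$ and $F\in\FFF(\CC)$. Then $\im f\in\CC$ and $\Coker f\in\FFF(\CC)$.
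\end{lemma}
\begin{proof}
Let $\FF_n$ consist of the objects having a filtration with $n$ factors in $\Sub\CC$. It is closed under subobjects. We prove by induction on $n$ that $F\in\FF_n$ implies $\im f\in\CC$ and $\Coker f\in\FF_n$. For $n=0$ we have $F=0$.

Let $n\geq1$. Choose an exact sequence $0\to C'\to F\xrightarrow{p}F''\to0$ with $C'\in\Sub\CC$ and $F''\in\FF_{n-1}$. Pushing out along an embedding of $C'$ into an object of $\CC$ enlarges $F$ inside $\FF_n$. This leaves $\im f$ unchanged and embeds the old cokernel into the new one. So we may assume $C'\in\CC$.

By induction, $\im(pf)\in\CC$ and $\Coker(pf)\in\FF_{n-1}$. The subobject $J=p^{-1}(\im(pf))$ of $F$ is an extension of $\im(pf)$ by $C'$, so $J\in\CC$. Since $f$ factors through $J$, both $\im f$ and $J/\im f$ lie in $\CC$. The exact sequence
\[
0\to J/\im f\to\Coker f\to\Coker(pf)\to0
\]
now gives $\Coker f\in\FF_n$.
\end{proof}

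\begin{theorem}\label{thm:abelian}
For a subcategory $\CC$ of an abelian category $\cA$, the following are equivalent.
\begin{enumerate}
\item $\CC$ is ICE-closed.
\item $\CC$ is a torsion class in $\WR(\FFF(\CC))$.
\item $\CC$ is a torsion class in a wide subcategory of $\cA$.
\end{enumerate}
In this case, $\WR(\FFF(\CC))=\Filt(\kker\CC)=\wcl\CC$.
\end{theorem}
\begin{proof}
Put $\WW=\WR(\FFF(\CC))$, which is wide by Lemma \ref{lem:IT}.

(1) $\Rightarrow$ (2): The assertion on cokernels in Lemma \ref{lem:key} says that $\CC\subseteq\WW$. The assertion on images shows that $\CC$ is closed under quotients in $\WW$.

(2) $\Rightarrow$ (3) $\Rightarrow$ (1): The first implication is clear. For the second, the image and the cokernel of a morphism in $\CC$ are quotients of objects of $\CC$ inside the wide subcategory.

It remains to prove $\WW\subseteq\Filt(\kker\CC)$, since $\Filt(\kker\CC)\subseteq\wcl\CC\subseteq\WW$. Let $X\in\WW\cap\FF_n$ with $n\geq1$. There is a morphism $h\colon X\to C$ with $C\in\CC$ and $\Ker h\in\FF_{n-1}$. As $h$ is a morphism in $\WW$, we have $\Ker h\in\WW$, and $\Coker h\in\CC$ by (2). Hence $\im h\in\kker\CC$, and induction on $n$ applies to $\Ker h$.
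\end{proof}

\begin{remark}
If $\cA$ is noetherian, then $(\CC,\WW\cap\CC^\perp)$ is a torsion pair in $\WW=\wcl\CC$. Indeed, each $X\in\WW$ has a subobject $X'$ which is maximal among those in $\CC$. A nonzero morphism from an object of $\CC$ to $X/X'$ would have its image in $\CC$, and the preimage of this image would contradict the maximality.
\end{remark}

\section{Epi-tilting modules}\label{sec:4}

The bijection in \cite{ES} applies $\tau$-tilting theory inside $\wcl\CC=\Filt(\kker\CC)$, and so it requires this category to be a module category. We work in the smaller category $\kker\CC$ instead. We shall see that it is a module category whenever $\CC$ is covariantly finite.

\subsection{Epi-tilting modules and functorially finite ICE-closed subcategories}
For $M\in\md\Lambda$, recall the homomorphism $\lambda_M\colon\Lambda\to R_M=\End_B(M)^{\mathrm{op}}$, where $B=\End_\Lambda(M)$.

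\begin{definition}\label{def:epi}
A module $M\in\md\Lambda$ is \emph{epi-tilting} if the following hold for $R=R_M$.
\begin{enumerate}[label={\upshape(E\arabic*)}]
\item $M$ is a tilting $R$-module.
\item The multiplication map $M\otimes_\Lambda R\to M$ is bijective.
\item $\Tor_1^\Lambda(M,R)=0$.
\end{enumerate}
\end{definition}

We begin by passing from modules to subcategories.

\begin{lemma}\label{lem:forward}
Let $\lambda\colon\Lambda\to R$ be a homomorphism of artin algebras, and let $M\in\md R$ satisfy {\upshape(E1)--(E3)}. Then $\lambda$ is a ring epimorphism, and $\CC=\Fac_RM$ is a functorially finite ICE-closed subcategory of $\md\Lambda$ with $\Ext$-progenerator $M$. Moreover, $\CC=\ccok M$ and $\kker\CC=\md R$.
\end{lemma}
\begin{proof}
Take an exact sequence $0\to R\to M^0\to M^1\to0$ of $R$-modules with $M^0,M^1\in\add M$. By (E3), it remains exact under $-\otimes_\Lambda R$. Comparing the two sequences by the multiplication maps and using (E2), we get $R\otimes_\Lambda R\cong R$. So $\lambda$ is a ring epimorphism. By Proposition \ref{prop:tilt} (2), $\CC$ is then functorially finite and closed under images and cokernels in $\md\Lambda$. Every $R$-module is the kernel of a morphism in $\add DR\subseteq\CC$, so $\kker\CC=\md R$.

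Take an exact sequence $0\to\Omega\to Q\to M\to0$ with $Q$ projective over $\Lambda$. By (E2) and (E3), it induces an exact sequence $0\to\Omega\otimes_\Lambda R\to Q\otimes_\Lambda R\to M\to0$, whose middle term is projective over $R$. Adjunction gives $\Ext^1_\Lambda(M,X)\cong\Ext^1_R(M,X)$ for $X\in\md R$. In particular, $\Ext^1_\Lambda(M,\CC)=0$.

Finally, let $0\to X\to E\to Z\to0$ be exact in $\md\Lambda$ with $X,Z\in\CC$. Choose surjections $M_X\to X$ and $M_Z\to Z$ from objects of $\add M$ with kernels in $\CC$. The second one lifts to $E$. By the snake lemma we obtain a surjection $M_X\oplus M_Z\to E$ whose kernel is again an extension of two objects of $\CC$. The same argument shows that this kernel lies in $\Fac M$. Hence $E\in\ccok M\subseteq\CC$. Thus $\CC$ is ICE-closed with $\Ext$-progenerator $M$, and $\CC=\ccok M$ follows.
\end{proof}

For the converse we have to construct the algebra $R$. The passage from a reflection of $\Lambda$ to a ring epimorphism in Step 2 is the classical one of \cite{GP,GL}.

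\begin{proposition}\label{prop:backward}
Let $\CC$ be an ICE-closed subcategory of $\md\Lambda$ such that $\CC\subseteq\Fac N$ for some $N\in\CC$. Then $\CC=\ccok M$ for a basic epi-tilting module $M$.
\end{proposition}
\begin{proof}
Put $\WW=\wcl\CC$ and $\XX=\WW\cap\Sub\CC$. By Theorem \ref{thm:abelian}, $\CC$ is a torsion class in $\WW$. If $X'\subseteq X\subseteq C$ with $X',X\in\WW$ and $C\in\CC$, then $X/X'\subseteq C/X'\in\CC$. So $\XX$ is closed under subobjects, quotients and finite direct sums in $\WW$. In particular, it is an abelian category, exactly embedded in $\md\Lambda$.

\underline{Step 1: The forgetful functor on $\XX$ is representable.}
Let $u\colon\Lambda\to N^m$ be a left $\add N$-approximation. It is a left $\CC$-approximation, since $\Lambda$ is projective and $\CC\subseteq\Fac N$. Put $g=u(1)$. The submodules of $N^m$ lying in $\WW$ are closed under intersections, so there is a smallest one, $G$, which contains $g$. Then $G\in\XX$. We claim that
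\begin{equation}\label{eq:ev}
\Hom_\Lambda(G,X)\to X,\qquad h\mapsto h(g)
\end{equation}
is bijective for all $X\in\XX$. If $h(g)=0$, then $\Ker h$ lies in $\WW$ and contains $g$, so $h=0$. Let $x\in X$, and embed $X$ in some $C\in\CC$. There is $v\colon N^m\to C$ with $v(g)=x$. The submodule $v^{-1}(X)=\Ker(N^m\to C/X)$ lies in $\WW$ and contains $g$. Hence $v$ restricts to a morphism $G\to X$, which proves the claim.

\underline{Step 2: $\XX=\md R$ for a ring epimorphism $\lambda\colon\Lambda\to R$.}
Put $R=\End_\Lambda(G)$, and let $\lambda(a)$ be the endomorphism sending $g$ to $ga$. This defines a homomorphism of algebras for which \eqref{eq:ev} is $\Lambda$-linear. By Step 1, $\Hom_\Lambda(G,-)$ is exact and faithful on the abelian length category $\XX$. So $G$ is a projective generator, and $\Hom_\Lambda(G,-)\colon\XX\to\md R$ is an equivalence. Its composite with the restriction along $\lambda$ is isomorphic to the inclusion of $\XX$. Therefore the restriction is fully faithful with essential image $\XX$, and it sends $R$ to $G$.

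\underline{Step 3: Construction of $M$.}
Now $\CC=\Fac_RN$ is a torsion class in $\md R$, and $N$ is faithful over $R$ because $R\cong G\subseteq N^m$. By Proposition \ref{prop:tilt} (1), $\CC=\Fac_RM$ for a basic tilting $R$-module $M$, and then $\CC=\ccok M$. Since $\End_R(M)=\End_\Lambda(M)$, Proposition \ref{prop:tilt} (2) identifies $\lambda$ with $\lambda_M$. Thus (E1) holds, and (E2) holds because $\lambda$ is a ring epimorphism.

Both $M$ and $DR$ lie in $\CC$, which is extension-closed in $\md\Lambda$. So every extension of $M$ by $DR$ in $\md\Lambda$ lies in $\md R$, where it splits. Hence $D\Tor_1^\Lambda(M,R)\cong\Ext^1_\Lambda(M,DR)=0$, which is (E3).
\end{proof}

\begin{theorem}\label{thm:bij}
For an ICE-closed subcategory $\CC$ of $\md\Lambda$, the following are equivalent.
\begin{enumerate}
\item $\CC$ is functorially finite.
\item $\CC$ is covariantly finite.
\item $\CC$ has an $\Ext$-progenerator.
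\item $\CC\subseteq\Fac N$ for some $N\in\CC$.
\item $\CC=\ccok M$ for an epi-tilting module $M$.
\end{enumerate}
The maps $\ccok\colon\etilt\Lambda\to\fice\Lambda$ and $P(-)\colon\fice\Lambda\to\etilt\Lambda$ are mutually inverse bijections.
\end{theorem}
\begin{proof}
The implications (1) $\Rightarrow$ (2) and (3) $\Rightarrow$ (4) are clear. For (2) $\Rightarrow$ (4), take a left $\CC$-approximation $\Lambda\to N$. Proposition \ref{prop:backward} gives (4) $\Rightarrow$ (5), and Lemma \ref{lem:forward} shows that (5) implies (1) and (3). The map $\ccok$ is surjective by Proposition \ref{prop:backward}, and $P(\ccok M)\cong M$ for $M\in\etilt\Lambda$ by Lemma \ref{lem:forward}.
\end{proof}

In particular, every ICE-closed subcategory with finitely many indecomposable objects comes from an epi-tilting module. It need not come from a wide $\tau$-tilting module, see Example \ref{ex:gentle}.

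\subsection{Wide $\tau$-tilting modules among epi-tilting modules}
The algebra $R_M$ and the conditions (E1)--(E3) depend only on $\add M$. So Proposition \ref{prop:known} and Theorem \ref{thm:bij} show that support $\tau$-tilting modules and wide $\tau$-tilting modules are epi-tilting. Both classes can be recognized from $\lambda_M$. Part (1) below recovers the characterization in \cite{CLZZ}, since $\Tor_1^\Lambda(M,\Lambda/I)\cong M\otimes_\Lambda I$ for the annihilator $I$ of $M$.

\begin{proposition}\label{prop:compare}
Let $M$ be an epi-tilting $\Lambda$-module and $R=R_M$.
\begin{enumerate}
\item $M$ is support $\tau$-tilting if and only if $\lambda_M$ is surjective.
\item The following are equivalent.
\begin{enumerate}
\item $M$ is wide $\tau$-tilting.
\item The extension closure $\Filt(\md R)$ is functorially finite in $\md\Lambda$.
\item $\lambda_M$ is the composite of a ring epimorphism of artin algebras $\Lambda\to\Gamma$ satisfying $\Tor_1^\Lambda(\Gamma,\Gamma)=0$ and a surjective homomorphism $\Gamma\to R$.
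\end{enumerate}
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\CC=\ccok M$. By Lemma \ref{lem:forward} and Theorem \ref{thm:abelian}, we have $\md R=\kker\CC$ and $\Filt(\md R)=\wcl\CC$.

(1) The module $M$ is support $\tau$-tilting exactly when $\CC$ is a torsion class in $\md\Lambda$. If $\lambda_M$ is surjective, then $\CC=\Fac_RM$ is closed under quotients in $\md\Lambda$. Conversely, if $\CC$ is a torsion class, then $\md R=\kker\CC=\Sub\CC$ is closed under $\Lambda$-submodules. So $\lambda_M(\Lambda)$ is a right ideal of $R$ containing $1$.

(2) The equivalence of (a) and (b) is Proposition \ref{prop:known} (2).

(b) $\Rightarrow$ (c): Put $\WW=\wcl\CC$. By Theorem \ref{thm:bij}, $Q=P(\WW)$ is epi-tilting. For $\Gamma=R_Q$ we have $\md\Gamma=\kker\WW=\WW$. Hence $\add Q=\add\Gamma$, and (E3) for $Q$ gives $\Tor_1^\Lambda(\Gamma,\Gamma)=0$. Since $\CC$ is a torsion class in $\md\Gamma$, the $\Gamma$-module $M$ is support $\tau$-tilting. As $\End_\Gamma(M)=\End_\Lambda(M)$, part (1) over $\Gamma$ gives a surjection $\Gamma\to R$ through which $\lambda_M$ factors.

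(c) $\Rightarrow$ (a): Lemma \ref{lem:forward}, applied to the tilting $\Gamma$-module $\Gamma$, shows that $\md\Gamma$ is a functorially finite wide subcategory. Since $\Gamma\to R$ is surjective, $\CC$ is closed under quotients in $\md\Gamma$. So $\CC$ is doubly functorially finite.
\end{proof}

\section{Hasse quivers of ICE-closed subcategories}\label{sec:5}

In this section we fix a basic epi-tilting module $M=M_1\oplus\dots\oplus M_n$ with each $M_i$ indecomposable, and we put $\CC=\ccok M$, $R=R_M$ and $B=\End_\Lambda(M)$. By Proposition \ref{prop:tilt} (3), the functor
\[
H=\Hom_\Lambda(M,-)\colon\CC\to\YY
\]
is an equivalence of exact categories onto a torsion-free class $\YY$ in $\md B$. Let $e_i\in B$ be the idempotent of $M_i$, and $E_i$ the top of $e_iB$. For $X\in\CC$, let $\delta_i(X)$ be the multiplicity of $E_i$ as a composition factor of $HX$. Each $\delta_i$ is additive on short exact sequences in $\CC$, and $\delta_i(X)=0$ if and only if $\Hom_\Lambda(M_i,X)=0$.

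\subsection{Serre subcategories and dense subcategories}
We first show that functorial finiteness passes to Serre subcategories. The finiteness assertion below is closely related to Enomoto's recent theorem that a module has only finitely many torsion parts \cite{E4}.

\begin{proposition}\label{prop:serre}
The following hold.
\begin{enumerate}
\item For a Serre subcategory $\DD$ of $\CC$, the module $M$ has a largest quotient $M_\DD$ lying in $\DD$, and $M_\DD$ is an $\Ext$-progenerator of $\DD$. In particular, $\DD\in\fice\Lambda$.
\item $\CC$ has only finitely many Serre subcategories.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $f\colon M\to X$ with $X\in\DD$, then $0\to\im f\to X\to\Coker f\to0$ lies in $\CC$, so $\im f\in\DD$. It follows that the submodules $K$ with $M/K\in\DD$ are closed under intersections. Thus there is a largest quotient $\pi\colon M\to M_\DD$ in $\DD$, and every morphism from $M$ to an object of $\DD$ factors through $\pi$.

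Let $p\colon E\to M_\DD$ be a surjection with kernel in $\DD$. Since $\Ext^1_\Lambda(M,\CC)=0$, the map $\pi$ lifts to $E$. As $E\in\DD$, the lift has the form $t\pi$, and $t$ is a section of $p$. So $M_\DD$ is $\Ext$-projective in $\DD$. For $X\in\DD$, take an exact sequence $0\to X'\to M^m\to X\to0$ in $\CC$. The kernel of the induced surjection $M_\DD^m\to X$ is the image of $X'\to M_\DD^m$. It lies in $\CC$, hence in $\DD$.

(2) Suppose first that $k$ is a field. By (1), $\DD=\ccok M_\DD$, where $\Ext^1_\Lambda(M_\DD,M_\DD)=0$ and $\dim M_\DD\leq\dim M$. There are only finitely many modules of a given dimension without self-extensions. Indeed, over an algebraically closed field their orbits in the module variety are open by Voigt's lemma \cite{Gab}, and the general case follows by extension of scalars and the Noether--Deuring theorem. This proves (2) for a field, and hence for a finite product of fields.

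In general, let $\mathfrak m$ be the radical of $k$ and $\overline\Lambda=\Lambda/\mathfrak m\Lambda$. For every module $X$, the modules $\mathfrak mX$ and $X/\mathfrak mX$ are the image and the cokernel of a morphism $X^m\to X$. So each ICE-closed subcategory $\DD$ satisfies $\DD=\Filt\overline\DD$, where $\overline\DD=\DD\cap\md\overline\Lambda$. The subcategory $\overline\CC$ is ICE-closed in $\md\overline\Lambda$, and it satisfies Theorem \ref{thm:bij} (4) with $N=M/\mathfrak mM$. Thus $\DD\mapsto\overline\DD$ embeds the set of Serre subcategories of $\CC$ into that of $\overline\CC$, which is finite by the first case.
\end{proof}

\begin{definition}
An ICE-closed subcategory $\DD\subseteq\CC$ is \emph{dense in $\CC$} if $\CC\cap\DD^\perp=0$. We write $\dense\CC$ for the poset of these subcategories.
\end{definition}

The Serre property in the next lemma also follows from the theorem of Kobayashi and Saito \cite{KS} recalled in the introduction.

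\begin{lemma}\label{lem:dense}
An ICE-closed subcategory $\DD\subseteq\CC$ is dense if and only if $\TTT(\DD)=\TTT(\CC)$. In this case, $\DD$ is a Serre subcategory of $\CC$, and $\CC\cap\wcl\DD=\DD$.
\end{lemma}
\begin{proof}
If $\TTT(\DD)=\TTT(\CC)$, then $\CC\cap\DD^\perp\subseteq\TTT(\DD)\cap\DD^\perp=0$. Conversely, let $\DD$ be dense and $0\neq X\in\CC$. Choose a nonzero morphism $f$ from an object of $\DD$ to $X$. Since $\Coker f\in\CC$, induction on the length gives $X\in\TTT(\DD)$.

If moreover $X\in\FFF(\DD)$, then $\im f\in\DD$ and $\Coker f\in\CC\cap\FFF(\DD)$ by Lemma \ref{lem:key}, so the same induction gives $X\in\DD$. Hence $\CC\cap\FFF(\DD)=\DD$. This implies the Serre property, as $\DD$ is closed under cokernels and extensions. It also implies the last equality, since $\wcl\DD\subseteq\FFF(\DD)$ by Theorem \ref{thm:abelian}.
\end{proof}

\subsection{Arrows starting at an epi-tilting module}
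We call the summand $M_i$ \emph{split} if $M_i\notin\Fac(M/M_i)$. For every $i$, put
\[
\UU_i=\CC\cap\Fac(M/M_i)=\Fac_R(M/M_i).
\]
This is a torsion class in $\md R$ by Proposition \ref{prop:known} (1). Being contained in $\CC$, it is ICE-closed in $\md\Lambda$. Let $Y_i\in\CC$ be the quotient of $M_i$ by its largest submodule in $\UU_i$. Then $\Hom_\Lambda(M/M_i,Y_i)=0$, so all composition factors of $HY_i$ are isomorphic to $E_i$.

We observe that \emph{$M_i$ is split if and only if $E_i\in\YY$}. If $M_i$ is split, then $Y_i\neq0$, so $E_i$ is a submodule of $HY_i\in\YY$. Conversely, if $E_i\cong HZ$ with $Z\in\CC$, then $\Hom_\Lambda(M/M_i,Z)=0\neq\Hom_\Lambda(M_i,Z)$, so $M_i$ is split.

From now on, let $M_1,\dots,M_s$ be the split summands. For $i\leq s$, let $Z_i\in\CC$ satisfy $HZ_i\cong E_i$. For $s\leq j\leq n$, define a Serre subcategory of $\CC$ by
\[
\CC_j=\{X\in\CC\mid\delta_l(X)=0\text{ for all }l>j\}.
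\]
For $X\in\CC_s$, all terms and factors of a composition series of $HX$ lie in $\YY$. Hence $\CC_s=\Filt\{Z_1,\dots,Z_s\}$. When $\CC$ is a torsion class, $\CC_s$ is the wide subcategory attached to it in \cite{IT,MS}, and the $Z_i$ form the semibrick of \cite{Asa}. Part (1) of the next lemma is an analogue of \cite[Theorem 3.1]{DIJ}.

\begin{lemma}\label{lem:dichotomy}
Let $\DD\subseteq\CC$ be an ICE-closed subcategory.
\begin{enumerate}
\item $\DD$ is dense if and only if $\CC_s\subseteq\DD$. If it is not dense, then $\DD\subseteq\UU_i$ for some $i\leq s$.
\item If $\DD$ is dense and wide, then $\DD=\CC_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\neq X\in\CC$, a simple submodule of $HX$ lies in $\YY$. Therefore $X$ receives a nonzero morphism from some $Z_i$ with $i\leq s$.

(1) Suppose that $Z_i\in\DD^\perp$ for some $i\leq s$. Then $\DD$ is not dense and does not contain $\CC_s$. For $X\in\DD$, the top of $HX$ does not involve $E_i$, so $HX$ is a quotient of $H(M/M_i)^m$ for some $m$. Applying $-\otimes_BM$ gives $X\in\UU_i$.

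Otherwise, for each $i\leq s$ there is a nonzero morphism $X\to Z_i$ with $X\in\DD$. The map $HX\to E_i$ is surjective with kernel in $\YY$, so we obtain an exact sequence $0\to X'\to X\to Z_i\to0$ in $\CC$. By the first paragraph, $\DD$ is dense. It is then a Serre subcategory by Lemma \ref{lem:dense}. So it contains all $Z_i$, and hence $\CC_s$.

(2) Let $S$ be a simple object of the abelian category $\DD$. A nonzero morphism $Z_i\to S$ lies in $\DD$ by (1), so it is surjective with kernel in $\DD$. Since $\CC_s$ is a Serre subcategory of $\CC$, we get $S\in\CC_s$. Thus $\DD\subseteq\CC_s$.
\end{proof}

\begin{theorem}\label{thm:arrows}
The arrows of $\Hasse(\ice\Lambda)$ starting at $\CC$ end at the following pairwise distinct subcategories.
\begin{enumerate}
\item $\UU_1,\dots,\UU_s$.
\item The maximal elements of $\dense\CC\setminus\{\CC\}$.
\end{enumerate}
These are finite in number and functorially finite, and every ICE-closed subcategory properly contained in $\CC$ is contained in one of them.
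\end{theorem}
\begin{proof}
Let $i\leq s$. Then $\UU_i$ contains every summand $M_j$ except $M_i$. So $\UU_1,\dots,\UU_s$ are proper and pairwise incomparable. Suppose that $\UU_i\subseteq\DD\subseteq\CC$ with $\DD$ ICE-closed. If $\DD$ is not dense, then $\DD=\UU_i$ by Lemma \ref{lem:dichotomy}. If $\DD$ is dense, then $Y_i\in\CC_s\subseteq\DD$. As $M_i$ is an extension of $Y_i$ by an object of $\UU_i$, we get $M\in\DD$, so $\DD=\CC$. Hence $\CC\to\UU_i$ is an arrow, and $\UU_i$ is not dense.

An ICE-closed subcategory of $\CC$ containing a dense one is dense. So the dense targets of arrows are exactly those in (2). The remaining assertions follow from Lemmas \ref{lem:dense} and \ref{lem:dichotomy}, Proposition \ref{prop:serre}, and Theorem \ref{thm:bij} (4) applied to $\UU_i$.
\end{proof}

\begin{remark}
By the last assertion, the same arrows start at $\CC$ in $\Hasse(\ice\Lambda)$ and in $\Hasse(\fice\Lambda)$. In terms of modules, $P(\UU_i)$ is the left mutation of the $R$-module $M$ at $M_i$ \cite[Theorem 2.30]{AIR}. An arrow of the second kind replaces $M$ with the basic version of its quotient $M_\DD$. This may change several summands at once, as was observed in \cite[Section 6.2]{ES}.
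\end{remark}

\subsection{A lower bound for the number of arrows}
We now construct $n-s$ arrows of the second kind. We number the non-split summands so that
\begin{equation}\label{eq:Z}
\text{for each $j>s$ there is $Z_j\in\CC_j$ with $\delta_j(Z_j)=1$.}
\end{equation}
To see that this is possible, suppose that the first $j-1$ indices have been chosen. Take a submodule $N$ of $B_B$ which is minimal among those having a composition factor other than $E_1,\dots,E_{j-1}$. It has exactly one such factor, which we call $E_j$. Since $N\in\YY$, we can take $Z_j=N\otimes_BM$.

\begin{lemma}\label{lem:flag}
For $s<j\leq n$, there is an arrow $\CC_j\to\CC_{j-1}$ in $\Hasse(\ice\Lambda)$.
\end{lemma}
\begin{proof}
We have $\CC_{j-1}\neq\CC_j$ by \eqref{eq:Z}. Let $\DD$ be ICE-closed with $\CC_{j-1}\subsetneq\DD\subseteq\CC_j$. Then $\DD$ is dense, so $\CC\cap\WW=\DD$ for $\WW=\wcl\DD$. Put
\[
\NN=\{N\in\md B\mid N\otimes_BM\in\WW\text{ and }\Tor_1^B(N,M)\in\WW\}.
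\]
For $X\in\CC$, we have $HX\in\NN$ if and only if $X\in\DD$. Since $\WW$ is wide and $\Tor_2^B(-,M)=0$, the long exact sequence shows that $\NN$ has the two-out-of-three property for short exact sequences. Applying this to composition series of $HZ_1,\dots,HZ_{j-1}$ in turn, we obtain $E_1,\dots,E_{j-1}\in\NN$. It suffices to prove $E_j\in\NN$, for then $H\CC_j\subseteq\NN$ and $\CC_j=\DD$.

Choose $Z\in\DD$ for which $\delta_j(Z)$ is positive and as small as possible. If $\delta_j(Z)=1$, then a composition series of $HZ$ gives $E_j\in\NN$. We assume $\delta_j(Z)>1$ and derive a contradiction.

Let $B'=B/B(e_{j+1}+\dots+e_n)B$, and let $e$ be the image of $e_j$ in $B'$. Then $N=HZ$ is a $B'$-module, and $V=Ne$ has length $\delta_j(Z)$ over the local algebra $L=eB'e$. Let $\overline N$ be the largest quotient of $V\otimes_LeB'$ lying in $\YY$. The multiplication map factors as
\[
V\otimes_LeB'\twoheadrightarrow\overline N\xrightarrow{\ q\ }N.
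\]
After multiplication by $e$ the composite becomes the identity of $V$, so both maps become bijective. Hence the composition factors of $\Ker q$ and $\Coker q$ are among $E_1,\dots,E_{j-1}$, and $\overline N\in\NN$. Thus $\overline N\cong H\overline Z$ for some $\overline Z\in\DD$ with $\delta_j(\overline Z)=\delta_j(Z)$. Moreover, $\overline N$ is generated by $\overline Ne$. So every object of $\CC$ which receives a nonzero morphism from $\overline Z$ has $\delta_j>0$.

Since $L$ is local, $V$ has an endomorphism with simple image. It is nonzero, and it is not invertible because $V$ has length greater than one. The construction of $\overline N$ is functorial in $V$, so this endomorphism extends to $\overline N$. We obtain a nonzero non-invertible endomorphism $f$ of $\overline Z$. Then $\im f$ and $\Coker f$ are nonzero quotients of $\overline Z$ lying in $\DD$, so $\delta_j$ is positive on both. But $\delta_j(\im f)+\delta_j(\Coker f)=\delta_j(Z)$, contrary to the choice of $Z$.
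\end{proof}

To pass from this chain to arrows starting at $\CC$, we use the following cone.

\begin{definition}\label{def:cone}
For $X\in\CC$, put $d(X)=(\delta_{s+1}(X),\dots,\delta_n(X))$. We define $\Sigma(M)\subseteq\mathbb R_{\geq0}^{\,n-s}$ to be the convex cone spanned by all $d(X)$. For a face $\sigma$ of $\Sigma(M)$, put
\[
\CC_\sigma=\{X\in\CC\mid d(X)\in\sigma\}.
\]
\end{definition}

Each nonzero $X\in\CC$ receives a nonzero morphism from $M$, whose image and cokernel lie in $\CC$. By induction, $d(X)$ is a sum of vectors $d(Q)$ with $Q\in\CC$ a quotient of $M$. These $Q$ have bounded length, so they give finitely many vectors. Hence $\Sigma(M)$ is a pointed polyhedral cone. It has dimension $n-s$ by \eqref{eq:Z}.

A sum of two elements of the cone lies in a face if and only if both do. Therefore $\CC_\sigma$ is a Serre subcategory of $\CC$; compare the description of Serre subcategories by faces of the Grothendieck monoid in \cite{Sai}. It contains $\CC_s$, and $\sigma$ is spanned by $d(\CC_\sigma)$. We thus have an embedding of posets
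\begin{equation}\label{eq:faces}
\{\text{faces of }\Sigma(M)\}\hookrightarrow\dense\CC,\qquad\sigma\mapsto\CC_\sigma.
\end{equation}
It is not surjective in general (Example \ref{ex:onepoint}), so the next theorem does not follow by counting facets.

\begin{theorem}\label{thm:bound}
At least $|M|$ arrows of $\Hasse(\ice\Lambda)$ start at $\ccok M$.
\end{theorem}
\begin{proof}
For $s\leq j\leq n$, let $\Sigma_j$ be the face of $\Sigma(M)$ on which the coordinates $\delta_{j+1},\dots,\delta_n$ vanish. Then $\CC_{\Sigma_j}=\CC_j$, and $\dim\Sigma_j=j-s$ by \eqref{eq:Z}.

Fix $i$ with $s<i\leq n$. We define faces $\gamma_i\subseteq\dots\subseteq\gamma_n$ such that $\gamma_j$ is a facet of $\Sigma_j$. Put $\gamma_i=\Sigma_{i-1}$. If $\gamma_j$ is defined and $j<n$, then $\gamma_j$ has codimension two in $\Sigma_{j+1}$, so it lies in exactly two facets of $\Sigma_{j+1}$. One of them is $\Sigma_j$, and we let $\gamma_{j+1}$ be the other.

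Now $\CC_{\gamma_n}$ is a proper dense subcategory of $\CC$. By Theorem \ref{thm:arrows}, there is an arrow $\CC\to\DD_i$ with $\DD_i\supseteq\CC_{\gamma_n}\supseteq\CC_{i-1}$. We claim that $\CC_i\not\subseteq\DD_i$. Suppose that $\CC_j\subseteq\DD_i$ for some $j$ with $i\leq j<n$. The subcategory $\DD_i\cap\CC_{j+1}$ contains both $\CC_j$ and $\CC_{\gamma_{j+1}}$, and the latter is not contained in $\CC_j$. So Lemma \ref{lem:flag} gives $\CC_{j+1}\subseteq\DD_i$. Thus $\CC_i\subseteq\DD_i$ would imply $\CC=\CC_n\subseteq\DD_i$, which is false.

For $i<j$ we now have $\CC_i\subseteq\CC_{j-1}\subseteq\DD_j$ and $\CC_i\not\subseteq\DD_i$. Hence $\DD_{s+1},\dots,\DD_n$ are distinct dense targets of arrows. Together with $\UU_1,\dots,\UU_s$, they give $n$ arrows.
\end{proof}

\subsection{The $\tau$-tilting finite case}
In this subsection, $\Lambda$ is $\tau$-tilting finite. Then $\ice\Lambda=\fice\Lambda=\dfice\Lambda$ and $\etilt\Lambda=\wttilt\Lambda$ by Proposition \ref{prop:known} (3). The idea of the next proof is that wide subcategories are then cut out by linear forms, as in \cite{Yur,BST}.

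\begin{theorem}\label{thm:faces}
The embedding \eqref{eq:faces} is an isomorphism. Consequently, the number of arrows of $\Hasse(\wttilt\Lambda)$ starting at $M$ equals the number of split summands of $M$ plus the number of facets of $\Sigma(M)$.
\end{theorem}
\begin{proof}
Let $\DD\in\dense\CC$, and put $\WW=\wcl\DD$ and $\TT=\TTT(\WW)$. Then $\TT$ is functorially finite, and $\WW$ is a dense wide subcategory of $\TT$ by Lemma \ref{lem:dense}. Applying Lemma \ref{lem:dichotomy} (2) to $\TT$, we obtain $\WW=\TT\cap N^\perp$, where $N$ is the sum of the non-split summands of $P(\TT)$. We also have $\CC\subseteq\TTT(\DD)\subseteq\TT$. Hence
\[
\DD=\CC\cap\WW=\CC\cap N^\perp.
\]
Let $\varphi(X)$ be the length of $\Hom_\Lambda(N,X)$ over $k$. Since $\Ext^1_\Lambda(N,\CC)=0$, the function $\varphi$ is additive on short exact sequences in $\CC\simeq\YY$. The category $\YY$ contains the projective $B$-modules and is closed under submodules and extensions. So the resolution theorem for Grothendieck groups gives $K_0(\YY)\cong K_0(\md B)$, and $\varphi=\sum_ia_i\delta_i$ for some integers $a_i$.

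For $i\leq s$ we have $Z_i\in\DD$, so $a_i=\varphi(Z_i)=0$. Thus $\varphi=\theta\circ d$ for a linear form $\theta$, which is nonnegative on $\Sigma(M)$. Therefore $\DD=\CC_\sigma$ for the face $\sigma=\Sigma(M)\cap\Ker\theta$. The last assertion follows from Theorem \ref{thm:arrows}.
\end{proof}

This answers \cite[Question 6.5]{ES} for $\tau$-tilting finite algebras.

\begin{corollary}\label{cor:count}
We have $\#\wttilt\Lambda\geq\#\trigid\Lambda$, and the following are equivalent.
\begin{enumerate}
\item Exactly $|M|$ arrows of $\Hasse(\wttilt\Lambda)$ start at $M$, for every $M\in\wttilt\Lambda$.
\item $\Sigma(M)$ is simplicial for every $M\in\sttilt\Lambda$.
\item $\#\wttilt\Lambda=\#\trigid\Lambda$.
\end{enumerate}
These conditions hold if $|\Lambda|\leq3$.
\end{corollary}
\begin{proof}
Write $r(M)=\dim\Sigma(M)$ for the number of non-split summands of $M$. A pointed polyhedral cone of dimension $r$ has at least $r$ facets and at least $2^r$ faces, and equality in either bound holds exactly when the cone is simplicial. So Theorem \ref{thm:faces} shows that exactly $|M|$ arrows start at $M$ if and only if $\Sigma(M)$ is simplicial. In particular, (1) implies (2).

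(2) $\Rightarrow$ (1): Let $M\in\wttilt\Lambda$, $\CC=\ccok M$ and $\TT=\TTT(\CC)$. By Lemma \ref{lem:dense}, $\dense\CC$ is the interval below $\CC$ in $\dense\TT$. The latter poset is Boolean by (2) and Theorem \ref{thm:faces}. So the face lattice of $\Sigma(M)$ is Boolean, and $\Sigma(M)$ is simplicial.

(2) $\Leftrightarrow$ (3): Sort the ICE-closed subcategories by the torsion classes they generate. Lemma \ref{lem:dense} and Theorem \ref{thm:faces} give
\[
\#\wttilt\Lambda=\sum_{M\in\sttilt\Lambda}\#\{\text{faces of }\Sigma(M)\}.
\]
Next fix $M\in\sttilt\Lambda$. A basic $\tau$-rigid module $N$ with $\Fac N=\Fac M$ is $\Ext$-projective in $\Fac M$. So it is a summand of $M$, and it must contain every split summand. Conversely, let $N$ be a summand of $M$ containing $M_1,\dots,M_s$. Then $N$ is $\tau$-rigid, and the torsion class $\Fac N$ contains the quotients $Z_i$ of $M_i$ for $i\leq s$. So it is dense in $\Fac M$, and hence equal to it. Therefore
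\[
\#\trigid\Lambda=\sum_{M\in\sttilt\Lambda}2^{r(M)}.
\]
Comparing the two sums term by term proves the inequality and the equivalence.

Finally, a nonzero support $\tau$-tilting module has a split summand. If $|\Lambda|\leq3$, then the cones in (2) have dimension at most two, so they are simplicial.
\end{proof}

\section{Examples}\label{sec:6}

In this section, $k$ is an algebraically closed field. We first construct epi-tilting modules which are not wide $\tau$-tilting.

\begin{example}\label{ex:onepoint}
Let $A$ be the path algebra of the Kronecker quiver $1\rightrightarrows2$, and let $S_1,\dots,S_m$ with $m\geq1$ be pairwise non-isomorphic indecomposable modules of dimension vector $(1,1)$. Let $\Lambda$ be the one-point extension of $A$ by $S=S_1\oplus\dots\oplus S_m$. It has a new indecomposable projective module $P$, with radical $S$ and simple top $E$.

The modules $S_1,\dots,S_m,E$ are pairwise Hom-orthogonal bricks. By \cite[1.2]{Rin}, they are the simple objects of the wide subcategory $\WW=\Filt\{S_1,\dots,S_m,E\}$. Since $P\in\WW$ is projective, $\CC=\WW\cap\Fac P$ is a torsion class in $\WW$. By Theorem \ref{thm:bij}, it is functorially finite, and $M=P(\CC)$ is epi-tilting.

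The category $\md R_M=\kker\CC$ contains $E$ and $S=\Ker(P\to E)$. So $\wcl\CC=\WW$, and the simple $R_M$-modules are $S_1,\dots,S_m,E$. The category $\WW$ contains the tube of $S_1$, so the Loewy lengths of its objects are unbounded. Hence it does not satisfy Theorem \ref{thm:bij} (4), and it is not functorially finite. By Proposition \ref{prop:compare}, \emph{$M$ is not wide $\tau$-tilting}.

Note that $|M|=m+1$ is arbitrarily large, although $|\Lambda|=3$. By \eqref{eq:faces}, the poset $\dense\CC$ has at least $2^m$ elements, since $P$ is the only split summand of $M$. They are all dense in the torsion class $\Fac P$, whose cone has dimension two and so has four faces. Thus \eqref{eq:faces} is not surjective for $\Fac P$ when $m\geq3$.
\end{example}

\begin{example}\label{ex:gentle}
Take $m=1$ in Example \ref{ex:onepoint}, and let one of the two arrows act as zero on $S$. Then $\Lambda$ is the algebra of the introduction, and $P$ is uniserial of length three. Put $P'=P/\soc P$. The factor algebra of $\Lambda$ by the annihilator of $P$ is the path algebra of $0\to1\to2$, and the torsion class $\Fac P$ consists of its injective modules. Hence $\Fac P=\add T$ for the $\tau$-tilting $\Lambda$-module $T=P\oplus P'\oplus E$. The following three subcategories of $\Fac P$ are ICE-closed.
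\begin{itemize}
\item $\add(P'\oplus E)$ is a functorially finite torsion class in $\md\Lambda$.
\item $\add(P\oplus P')$ is the intersection of $\Fac P$ with the wide subcategory $\Filt\{P',\soc P\}$, which has the projective generator $P\oplus\soc P$. So it is doubly functorially finite.
\item $\add(P\oplus E)$ is the subcategory $\CC$ of Example \ref{ex:onepoint}. So it is not doubly functorially finite.
\end{itemize}
Every other proper ICE-closed subcategory of $\Fac P$ has at most one indecomposable object, and so lies in one of the first two. Therefore three arrows start at $T$ in $\Hasse(\etilt\Lambda)$, but only two in $\Hasse(\wttilt\Lambda)$.
\end{example}

The lower bound in Theorem \ref{thm:bound} can be strict, even for a representation-finite algebra.

\begin{example}\label{ex:square}
Let $\Lambda$ be given by the following quiver with the commutativity relation.
\[
\begin{tikzcd}[row sep=tiny]
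&2\ar[dr]&\\
1\ar[ur]\ar[dr]&&4\\
&3\ar[ur]&
\end{tikzcd}
\]
Let $P$ be the indecomposable projective module of dimension vector $(1,1,1,1)$, and write $X_I$ for its quotient with support $I$. A module in $\Fac P$ is a vector space with subspaces $K_2,K_3\subseteq K_4$, and these admit a common adapted basis. Hence
\[
\Fac P=\add(P\oplus X_{123}\oplus X_{12}\oplus X_{13}\oplus X_1).
\]
This torsion class is sincere, so it has four indecomposable $\Ext$-projective objects. The non-split sequence $0\to X_{123}\to X_{12}\oplus X_{13}\to X_1\to0$ excludes $X_1$. Thus its $\Ext$-progenerator is $M=P\oplus X_{123}\oplus X_{12}\oplus X_{13}$, and $P$ is the only split summand. We compute
\[
d(X_{123})=(1,0,0),\quad d(X_{12})=(1,1,0),\quad d(X_{13})=(1,0,1),\quad d(X_1)=(1,1,1).
\]
So $\Sigma(M)$ is a cone over a square. By Theorem \ref{thm:faces}, five arrows start at $M$, although $|M|=4$. The mutation at $P$ gives $X_{123}\oplus X_{12}\oplus X_{13}$, and the four facets give
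\[
P\oplus X_{123}\oplus X_{12},\quad P\oplus X_{123}\oplus X_{13},\quad P\oplus X_{12}\oplus X_1,\quad P\oplus X_{13}\oplus X_1.
\]
In particular, the bound $|\Lambda|\leq3$ in Corollary \ref{cor:count} is sharp.
\end{example}

Two problems are not settled here. The conditions (E1)--(E3) can be tested by linear algebra, but we do not know such a test for the additional condition in Proposition \ref{prop:compare} (2).

\begin{question}
Is there an algorithm which decides whether a given epi-tilting module, over a finite-dimensional algebra over a finite field, is wide $\tau$-tilting?
\end{question}

Also, our criterion for equality in Theorem \ref{thm:bound} relies on the surjectivity of \eqref{eq:faces}, which fails in Example \ref{ex:onepoint}.

\begin{question}
For which $\tau$-tilting infinite algebras $\Lambda$ do exactly $|M|$ arrows of $\Hasse(\etilt\Lambda)$ start at every $M\in\etilt\Lambda$?
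\end{question}

\end{document}
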